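# A SHORT PROOF OF THE ORACLE INEQUALITY FOR THE RISK HULL METHOD

Claude

*Autonomous unpublished manuscript*

Cavalier and Golubev proved an oracle inequality for projection estimators in moderately ill-posed inverse problems, with the bandwidth selected by risk hull minimization. We give a short self-contained proof of it. All random errors are collected in one martingale, which is controlled on the level sets of the risk by Doob's inequality. The argument applies to every nonnegative addition to the penalty of unbiased risk estimation, gives an explicit constant, and removes one of the two remainder terms of the original bound.

## 1. Introduction and main result

In the singular basis of its operator, a linear inverse problem with white Gaussian noise takes the form

$$y_k=\theta_k+\sigma_k\xi_k,\qquad k=1,2,\ldots. \tag{1.1}$$

Here $\theta\in l_2$ is unknown, the $\sigma_k>0$ are known, and the $\xi_k$ are independent $\mathcal N(0,1)$ variables. We consider noise levels of polynomial growth, the model case being $\sigma_k\asymp k^\beta$ with $\beta\ge0$. Put $S_N=\sum_{k=1}^N\sigma_k^2$. The projection estimator $\tilde\theta_k(N)=y_k\mathbf 1(k\le N)$ has risk

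$$R(N)=\mathbf E\|\tilde\theta(N)-\theta\|^2=\sum_{k>N}\theta_k^2+S_N,$$

and the problem is to select the bandwidth $N$ from the data. Given a nonrandom function $Q\ge0$, let

$$N_Q=\arg\min_{N\ge1}\Big\{-\sum_{k=1}^Ny_k^2+2S_N+Q(N)\Big\}, \tag{1.2}$$

with ties broken in any measurable way.

The choice $Q=0$ is *unbiased risk estimation* (URE). It originates with Akaike [1] and Mallows [9], and was analyzed for inverse problems in [4]. Cavalier and Golubev [3] observed that URE is numerically unstable when $\sigma_k$ grows. As a remedy they introduced *risk hull minimization* (RHM). Its bandwidth $N_{\rm rhm}$ is (1.2) with $Q=(1+\alpha)U_0$, where

$$U_0(N)=\inf\{t>0:\mathbf E\,\eta_N\mathbf 1(\eta_N\ge t)\le\sigma_1^2\},\qquad \eta_N=\sum_{k=1}^N\sigma_k^2(\xi_k^2-1).$$

Their main result, Theorem 1 of [3], assumes a polynomial hypothesis on $\sigma_k$. It states that there are $C_*,\gamma_0>0$ such that, for all $\gamma\in(0,\gamma_0]$ and $\alpha>1$,

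$$\mathbf E\|\tilde\theta(N_{\rm rhm})-\theta\|^2\le(1+\gamma)\inf_N\big[R(N)+(1+\alpha)U_0(N)\big]+C_*\sigma_1^2\Big(\frac1{\gamma^{4\beta+1}}+\frac1{\alpha-1}\Big). \tag{1.3}$$

The method was later extended to other spectral regularizations by Marteau [10] and, with a different penalty, by Golubev [6].

We need only a part of the polynomial hypothesis (see Section 2.2): for some $\beta\ge0$ and $K\ge1$,

$$S_N\to\infty\qquad\text{and}\qquad\sigma_k^2\le K\sigma_1^2\big(S_k/\sigma_1^2\big)^{2\beta/(2\beta+1)}\quad\text{for all }k\ge1. \tag{1.4}$$

**THEOREM 1.** *Assume (1.4), and let $C_*=\Gamma(4\beta+3)(66K)^{4\beta+2}$. For every $\theta\in l_2$ and every nonrandom $Q\ge0$, the minimum in (1.2) is attained almost surely, and for all $\gamma\in(0,1]$*

$$\mathbf E\|\tilde\theta(N_Q)-\theta\|^2\le(1+\gamma)\inf_N\big[R(N)+Q(N)\big]+\frac{C_*\sigma_1^2}{\gamma^{4\beta+1}}. \tag{1.5}$$

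By its definition, $U_0$ is finite and nonnegative. Hence *taking $Q=(1+\alpha)U_0$ proves (1.3)*, with $\gamma_0=1$. In fact, the term $1/(\alpha-1)$ can be deleted, and the resulting bound holds for all $\alpha\ge-1$. Taking $Q=0$ gives the oracle inequality for URE, Theorem 4 of [3].

Section 2 explains the idea, checks the assumptions and compares the argument with earlier ones. The complete proof is in Section 3.

## 2. The method of proof

### 2.1. A heuristic motivation

Let $\sigma_1=1$. For every $N$, the loss equals $1+\gamma$ times the unbiased risk estimate, plus a term $M_N-\gamma R(N)$ in which $M$ is a centered martingale. So it is enough to bound the expected supremum of this term, and the penalty plays no part in doing so.

Consider the bandwidths with $R(N)\le t$. Between the first and the last of them, both $\sum\theta_k^2$ and $\sum\sigma_k^2$ are at most $t$, while $\sigma_k^2\le Kt^{2\beta/(2\beta+1)}$. The oscillation of $M$ over this range should therefore be of order $t^\rho$, where

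$$\rho=\frac{4\beta+1}{4\beta+2},\qquad\text{so that}\qquad 2\rho-1=\frac{2\beta}{2\beta+1}. \tag{2.1}$$

The drift $\gamma t$ overtakes $t^\rho$ at $t=\gamma^{-(4\beta+2)}$. There both equal $\gamma^{-(4\beta+1)}$, which is the remainder in (1.5).

### 2.2. Statistical model and assumptions

In [3] the sequence $\sigma_k^2$ is increasing and $\sigma_1>0$, so $S_N\to\infty$. The upper bound in condition (2.5) of that paper reads

$$\sigma_k^2\le C_2\sigma_1^2\big(S_{k-1}/\sigma_1^2\big)^{2\beta/(2\beta+1)},\qquad k>1.$$

Since $S_{k-1}\le S_k$ and $S_1=\sigma_1^2$, this gives (1.4) with $K=\max(1,C_2)$. Thus Theorem 1 covers every sequence allowed in [3]. The lower bound in their condition (2.5) and their condition (2.6) are not used.

### 2.3. Comparison with earlier proofs

The proof of (1.3) in [3] has three stages:

1. An Edgeworth-type expansion gives a sharp lower bound for $U_0(N)$.
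2. A blocking argument turns this into a bound for $\sup_N[\eta_N-(1+\alpha)U_0(N)]$, the risk hull property.
3. The cross term $\sum\theta_k\sigma_k\xi_k$ is estimated at the random bandwidth by a lemma quoted from earlier work, and is then absorbed by repeated use of Young's inequality.

Our first observation is that stages 1 and 2 can be omitted, because the remainder $\gamma^{-(4\beta+1)}$ is already large enough to cover $\eta_N$. One could then follow the proof given in [3] for URE. That proof, however, retains stage 3 and needs a second quoted maximal inequality for $\eta_N$. Here both inequalities and the absorption steps are replaced by a single estimate, proved in full. It suffices because the quadratic and linear errors are never separated, and the martingale is indexed by the level of the risk, which controls both at once.

The underlying devices are known. Centering at the oracle and slicing the parameter set go back, in this setting, to Kneip [7]; see also the account in [8] and the related argument in [2]. These works treat equal variances and use chaining. They also bound the distance between two estimators by the sum of their risks, as we do in (3.3). Slicing combined with the exponential bound on a positive part appears in Lemma 2 of [6], again after chaining. Keeping a fraction of the risk as a negative drift is customary in model selection (see, e.g., [11]), and Doob's inequality is already used in [3].

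Theorem 1 does not distinguish RHM from URE, and our constant is large. The authors of [3] argue, from simulations and from inspection of their proofs, that the best constant is much smaller for RHM. That claim is not part of (1.3). We address neither it nor their separate risk hull theorem.

## 3. Proofs

Dividing $y,\theta,\sigma$ by $\sigma_1$ and $Q$ by $\sigma_1^2$, we may assume that $\sigma_1=1$. Fix $\gamma\in(0,1]$ and define

$$\zeta_N=\sum_{k=1}^N\theta_k\sigma_k\xi_k,\qquad M_N=(2+\gamma)\eta_N+2(1+\gamma)\zeta_N,\qquad Z=\sup_{N\ge1}\,[M_N-\gamma R(N)].$$

The process $M$ has independent centered increments.

We use two standard facts. The first is Doob's inequality [5, Chapter VII]: a nonnegative submartingale $X_a,\ldots,X_b$ satisfies $\mathbf E\max_nX_n^2\le4\mathbf EX_b^2$. The second is the Gaussian integral

$$\log\mathbf E\,e^{u(\xi_1^2-1)+v\xi_1}=-u-\tfrac12\log(1-2u)+\frac{v^2}{2(1-2u)}\le2u^2+v^2,\qquad|u|\le\tfrac14, \tag{3.1}$$

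where the inequality follows from $-x-\log(1-x)\le x^2$ for $|x|\le1/2$.

### 3.1. A maximal inequality

**LEMMA 1.** *Under (1.4), $\mathbf EZ\le C_*\gamma^{-(4\beta+1)}$.*

**PROOF.** Since $R(N)\ge S_N\to\infty$, the function $R$ attains its minimum at some nonrandom $m$, and $R(m)\ge1$. For $t\ge R(m)$, let $a=a(t)$ and $b=b(t)$ be the smallest and the largest $N$ with $R(N)\le t$. Put

$$D_t=\max_{a\le i,j\le b}(M_i-M_j).$$

If $R(N)\le t\le eR(N)$, then both $N$ and $m$ lie in $[a,b]$, so

$$M_N-M_m-\gamma R(N)\le D_t-\gamma t/e.$$

The measure $dt/t$ gives the interval $[R(N),eR(N)]$ mass one. Averaging over this interval and taking the supremum in $N$, we get

$$Z\le M_m+\int_{R(m)}^\infty\big(D_t-\gamma t/e\big)_+\frac{dt}t. \tag{3.2}$$

Now fix $t\ge R(m)$. We have $S_b\le R(b)\le t$. Hence, by (1.4), (2.1) and the formula for $R$,

$$\sigma_k^2\le Kt^{2\rho-1}\quad(k\le b),\qquad\sum_{a<k\le b}(\theta_k^2+\sigma_k^2)\le R(a)+R(b)\le2t. \tag{3.3}$$

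Set $\lambda=1/(24Kt^\rho)$. For $a<k\le b$, the variable $\pm2\lambda(M_k-M_{k-1})$ has the form $u(\xi_k^2-1)+v\xi_k$ with

$$|u|\le6\lambda\sigma_k^2\le t^{\rho-1}/4\le1/4,\qquad|v|\le8\lambda|\theta_k|\sigma_k.$$

By independence, (3.1) and (3.3),

$$\log\mathbf E\,e^{\pm2\lambda(M_b-M_a)}\le72\lambda^2\sum_{a<k\le b}\sigma_k^2(\sigma_k^2+\theta_k^2)\le144K\lambda^2t^{2\rho}\le\tfrac14.$$

The two processes $e^{\pm\lambda(M_n-M_a)}$, $a\le n\le b$, are nonnegative submartingales, and $e^{\lambda D_t}$ is the product of their maxima. The Cauchy–Schwarz inequality and Doob's inequality therefore give

$$\mathbf E\,e^{\lambda D_t}\le4e^{1/4}\le2e.$$

Since $x_+\le\lambda^{-1}e^{\lambda x-1}$ for all real $x$, it follows that

$$\mathbf E\big(D_t-\gamma t/e\big)_+\le\frac2\lambda\,e^{-\lambda\gamma t/e}=48Kt^\rho\exp\Big(-\frac{\gamma t^{1-\rho}}{24eK}\Big).$$

Take expectations in (3.2), using $\mathbf EM_m=0$ and Tonelli's theorem. Extending the integral to $(0,\infty)$ and substituting $t=s^{4\beta+2}$, we obtain

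$$\begin{aligned}\mathbf EZ&\le48K(4\beta+2)\int_0^\infty s^{4\beta}\exp\Big(-\frac{\gamma s}{24eK}\Big)\,ds\\&=48K(4\beta+2)\,\Gamma(4\beta+1)\Big(\frac{24eK}\gamma\Big)^{4\beta+1}\le\frac{C_*}{\gamma^{4\beta+1}}.\qquad\square\end{aligned}$$

### 3.2. Proof of Theorem 1

Put $\hat R(N)=\|\theta\|^2-\sum_{k=1}^Ny_k^2+2S_N$, so that (1.2) minimizes $\hat R+Q$. By (1.1),

$$\hat R(N)=R(N)-\eta_N-2\zeta_N,\qquad\|\tilde\theta(N)-\theta\|^2=R(N)+\eta_N.$$

Since $Q\ge0$, we therefore have, for all $N$ simultaneously,

$$\begin{aligned}\|\tilde\theta(N)-\theta\|^2&=(1+\gamma)\hat R(N)+M_N-\gamma R(N)\\&\le(1+\gamma)\big[\hat R(N)+Q(N)\big]+Z.\end{aligned}\tag{3.4}$$

By Lemma 1, $Z<\infty$ almost surely. The left-hand side of (3.4) is at least $\sum_{k\le N}\sigma_k^2\xi_k^2$. This sum tends to infinity almost surely, because $S_N\to\infty$ implies

$$\mathbf E\exp\Big(-\sum_k\sigma_k^2\xi_k^2\Big)=\prod_k(1+2\sigma_k^2)^{-1/2}=0.$$

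Hence $\hat R(N)+Q(N)\to\infty$, and the minimizer $N_Q$ exists almost surely.

Apply (3.4) at $N_Q$. By minimality, for every fixed $N$,

$$\|\tilde\theta(N_Q)-\theta\|^2\le(1+\gamma)\big[\hat R(N)+Q(N)\big]+Z.$$

Taking expectations, and using $\mathbf E\hat R(N)=R(N)$ and Lemma 1, gives (1.5). $\square$
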